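\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={453pt,686pt},centering]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fg}{\mathfrak{g}}

\title{An elementary classification of the left-invariant Einstein metrics on $S^3\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Belgun, Cort\'es, Haupt and Lindemann showed, using Gr\"obner bases, that a left-invariant Einstein metric on $S^3\times S^3$ preserved by a finite group of at least three inner automorphisms is homothetic to the standard metric or to the nearly K\"ahler metric. We give a short proof that can be checked by hand and uses no earlier classification result. We describe a metric by two symmetric $3\times3$ matrices and three angles. A Bochner-type inequality bounds both matrices from below, and the monotonicity of $x+1/x$ on $[1,\infty)$ then forces them to be first diagonal and then scalar. The symmetry assumption is never used, so the argument also yields the complete classification recently obtained by Gu and Qi.
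\end{abstract}

\section{Introduction and motivation}

A Riemannian metric $g$ is Einstein if $Ric_g=\lambda g$ for a constant $\lambda$. Nikonorov and Rodionov~\cite{NR} reduced the classification of compact simply connected homogeneous Einstein six-manifolds to that of the left-invariant Einstein metrics on
\[
G=\SU(2)\times\SU(2)=S^3\times S^3 .
\]
This group carries two classical examples, the standard product metric $g_{can}$ and Jensen's nearly K\"ahler metric $g_{NK}$~\cite{Jensen}; see \eqref{models} below. The question is whether every example is homothetic to one of them, that is, isometric to it up to a constant factor.

Earlier work proceeds according to the size of the group $K\subset\Ad(G)=\SO(3)\times\SO(3)$ of inner automorphisms that preserve $g$. Continuous symmetry was treated first.

\begin{Th}[Nikonorov--Rodionov~\cite{NR}]\label{thNR}
A left-invariant Einstein metric on $G$ for which $K$ contains a circle is homothetic to $g_{can}$ or $g_{NK}$.
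\end{Th}

The purpose of this paper is to simplify the proof of the corresponding result for finite groups.

\begin{Th}[Belgun--Cort\'es--Haupt--Lindemann~\cite{BCHL}]\label{thBCHL}
A left-invariant Einstein metric on $G$ for which $K$ contains a non-trivial finite subgroup $\Gamma\not\cong\ZZ_2$ is homothetic to $g_{can}$ or $g_{NK}$.
\end{Th}

The proof in~\cite{BCHL} appeals to Theorem~\ref{thNR} when $\Gamma$ has an element of order at least three. The other cases are settled by two Gr\"obner basis computations, the larger of which produces 55 polynomials with about 79 terms on average. Gu and Qi~\cite{GQ} have recently shown that $K$ is never trivial, and that an involution of trace $-2$ in $K$ always lies in a subgroup $\ZZ_2\times\ZZ_2$ of $K$. Combining this with the results of~\cite{NR,BCHL}, including the two theorems above, they deduced the following statement.

\begin{Th}\label{thall}
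Every left-invariant Einstein metric on $G$ is homothetic to $g_{can}$ or $g_{NK}$.
\end{Th}

We prove Theorem~\ref{thall} directly, and obtain Theorems~\ref{thNR} and~\ref{thBCHL} as special cases. Apart from linear algebra, we use only three textbook facts, which are stated in section~\ref{prelim}. One variation of the metric shows that $K$ contains $\ZZ_2\times\ZZ_2$ (Proposition~\ref{diagonal}). A comparison of two of the Einstein equations then replaces the computer calculations of~\cite{BCHL} (Proposition~\ref{scalar}). Two quadratic equations remain, and they are solved in section~\ref{last}.

Several ingredients come from earlier work. The variational method is that of~\cite{Jensen,NR,BCHL}, and the description of a three-dimensional bracket by a symmetric matrix is taken from Milnor~\cite{Milnor}. Coordinates in which the scalar curvature is quadratic in such structure constants appear in~\cite{BCHL}. The closest work is~\cite{GQ}, where a metric is encoded by two symmetric matrices and a mixing matrix in singular value form, and spectral bounds are established before the off-diagonal equations are studied. We follow that general plan for Proposition~\ref{diagonal}. The difference is that we orthonormalize in the two summands of the \emph{dual} of the Lie algebra. The two factors then play the same role, and the spectral bound that we need can be read off from the formula for the Ricci tensor.

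\section{Preliminaries}\label{prelim}

Let $g$ be a left-invariant metric on $G$, with scalar curvature $S$ and volume $V$. We identify left-invariant forms with elements of $\Lambda^\bullet\fg^*$, where $\fg$ is the Lie algebra of $G$. Their scalar product induced by $g$ is written $\langle\cdot,\cdot\rangle$, with the convention that the wedge product of two orthonormal one-forms has length one. For matrices, $\langle X,Y\rangle=\tr(X^TY)$ and $|X|^2=\langle X,X\rangle$. The letters $(i,j,k)$ always denote a cyclic permutation of $(1,2,3)$.

The first fact that we need is the formula for the Ricci tensor of a unimodular group~\cite[7.38]{Besse}. If $B$ is the Killing form and $X^\flat=g(X,\cdot)$ for $X\in\fg$, then
\begin{equation}\label{ricci}
2\,Ric_g(X,X)=|dX^\flat|^2-|\ad X|^2-B(X,X)=|dX^\flat|^2-\tfrac12\,|\ad X+(\ad X)^*|^2 .
\end{equation}
For an orthonormal basis $(e_a)$ of $\fg$ we have $\sum_a|\ad e_a|^2=2\sum_a|de_a^\flat|^2$, so that
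\begin{equation}\label{scal}
2S=-\tr_gB-\sum_a|de_a^\flat|^2 .
\end{equation}

The second fact is Bochner's theorem that Killing fields on a compact manifold with $Ric_g\le0$ are parallel~\cite[1.84]{Besse}. The right-invariant fields on $G$ are Killing and do not all commute, so they are not all parallel. Hence a left-invariant Einstein metric has $\lambda>0$, and we shall always scale it so that
\begin{equation}\label{einstein}
Ric_g=\tfrac12\,g .
\end{equation}

The third fact is the first variation of the total scalar curvature~\cite[4.17]{Besse}. For left-invariant variations it reads $\delta(SV)=V\langle\frac S2g-Ric_g,\delta g\rangle$. As $\delta V=\frac V2\langle g,\delta g\rangle$, it follows that $\delta(S+\log V)=\langle\frac12g-Ric_g,\delta g\rangle$. A solution of \eqref{einstein} is therefore a critical point of
\[
F:=S+\log V
\]
on the space of left-invariant metrics.

We now choose parameters on this space. Write the points of $G$ as $(a,b)$. Let $\sigma=(\sigma_i)$ and $\tau=(\tau_i)$ be the columns of components of $a^{-1}da$ and $b^{-1}db$ in one basis of $\mathfrak{su}(2)$, chosen so that $d\sigma_i=\sigma_j\wedge\sigma_k$ and $d\tau_i=\tau_j\wedge\tau_k$. The group $\Ad(G)$ rotates $\sigma$ and $\tau$ independently. Up to scale, the two classical metrics are
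\begin{equation}\label{models}
g_{can}=\sum_i(\sigma_i^2+\tau_i^2),\qquad
g_{NK}=\sum_i(\sigma_i^2+\tau_i^2-\sigma_i\tau_i),
\end{equation}
and with this scaling $B=-2g_{can}$. We measure volumes relative to $g_{can}$.

Given $g$, choose orthonormal bases $\xi=A\sigma$ and $\eta=\tilde A\tau$ of the two summands of $\fg^*=\mathfrak{su}(2)^*\oplus\mathfrak{su}(2)^*$, with $\det A>0$ and $\det\tilde A>0$. By the singular value decomposition, with signs allowed on the diagonal, we can rotate $\xi$ and $\eta$ by elements of $\SO(3)$ so that
\[
\langle\xi_i,\eta_l\rangle=c_i\,\delta_{il},\qquad -1<c_i<1 .
\]
By the polar decomposition, after pulling $g$ back by an inner automorphism, we may also assume that $A$ and $\tilde A$ are symmetric and positive definite. Put
\[
P=\frac{A^2}{\det A},\qquad Q=\frac{\tilde A^2}{\det\tilde A},\qquad y_i=\frac1{1-c_i^2}\ge1 .
\]
The six forms $\eta_i$ and $\sqrt{y_i}\,(\xi_i-c_i\eta_i)$ are orthonormal. Since $\det P=1/\det A$ and $\det Q=1/\det\tilde A$, we obtain
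\begin{equation}\label{normal}
g=\sum_i\big(\eta_i^2+y_i(\xi_i-c_i\eta_i)^2\big),\qquad
\xi=\Big(\frac P{\det P}\Big)^{1/2}\sigma,\qquad
\eta=\Big(\frac Q{\det Q}\Big)^{1/2}\tau .
\end{equation}
Conversely, \eqref{normal} defines a left-invariant metric that depends smoothly on arbitrary positive definite symmetric matrices $P,Q$ and numbers $c_i\in(-1,1)$. These parameters can thus be varied freely. The volume is
\begin{equation}\label{volume}
V=\frac{\sqrt{y_1y_2y_3}}{\det P\,\det Q}.
\end{equation}

To compute $S$, set $\hat\xi_i=\xi_j\wedge\xi_k$, $\hat\eta_i=\eta_j\wedge\eta_k$ and $\hat c_i=c_jc_k$. Each of the triples $\hat\xi$ and $\hat\eta$ is orthonormal, and $\langle\hat\xi_i,\hat\eta_l\rangle=\hat c_i\,\delta_{il}$. Cramer's rule gives $\hat\xi=(\det A)A^{-1}d\sigma$, and similarly for $\hat\eta$. Hence
\begin{equation}\label{structure}
d\xi=P\hat\xi,\qquad d\eta=Q\hat\eta .
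\end{equation}
In the orthonormal coframe above, the sum in \eqref{scal} is $\sum_iy_i\big(|d\xi_i|^2+|d\eta_i|^2-2c_i\langle d\xi_i,d\eta_i\rangle\big)$. By \eqref{structure}, this equals
\begin{equation}\label{N}
N(P,Q):=\sum_{i,l}y_i\big(P_{il}^2+Q_{il}^2-2c_i\hat c_l\,P_{il}Q_{il}\big).
\end{equation}
For fixed $c_1,c_2,c_3$, the quadratic form $N$ is positive definite, because $|c_i\hat c_l|<1$. Next, $-\tr_gB=2\sum_i(|\sigma_i|^2+|\tau_i|^2)$, where
\[
2\sum_i|\sigma_i|^2=2\tr(A^{-2})=2\det P\,\tr(P^{-1})=(\tr P)^2-|P|^2 ,
\]
and likewise for $\tau$. Altogether,
\begin{equation}\label{S}
2S=(\tr P)^2-|P|^2+(\tr Q)^2-|Q|^2-N(P,Q).
\end{equation}

\section{Left-invariant Einstein metrics with arbitrary isotropy in \texorpdfstring{$\Ad(G)$}{Ad(G)}}

From now on $g$ is a solution of \eqref{einstein}, written in the form \eqref{normal}. We make no assumption on $K$.

\begin{Prop}\label{diagonal}
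The matrices $P$ and $Q$ are diagonal, and their eigenvalues are at least $1$.
\end{Prop}

\begin{proof}
By \eqref{ricci} and \eqref{einstein}, every $\omega\in\fg^*$ satisfies $|d\omega|\ge|\omega|$. For $\omega=\sum_iv_i\xi_i$ this says $|Pv|\ge|v|$, by \eqref{structure}. Since $P$ is positive definite, its eigenvalues are at least $1$. The same holds for $Q$.

Write $P=D+P'$, where $D$ is the diagonal part and $P'$ the off-diagonal part. The diagonal entries of $P$ are at least $1$, so both $P^{-1}$ and $D^{-1}$ have operator norm at most $1$. Now $P^{-1}=D^{-1}-P^{-1}P'D^{-1}$, and $P'$ is orthogonal to all diagonal matrices. The Cauchy--Schwarz inequality therefore gives
\[
\langle P+P^{-1},P'\rangle=|P'|^2-\langle P^{-1}P'D^{-1},P'\rangle\ge0 .
\]
In the same way, $\langle Q+Q^{-1},Q'\rangle\ge0$ for the off-diagonal part $Q'$ of $Q$.

Differentiate $F$ along $(P+sP',Q+sQ')$ at $s=0$, keeping the $c_i$ fixed. This variation multiplies the terms of \eqref{N} with $i\ne l$ by $(1+s)^2$, and it changes neither the other terms nor the traces. By \eqref{volume} and \eqref{S},
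\[
0=-\delta F=\langle P+P^{-1},P'\rangle+\langle Q+Q^{-1},Q'\rangle+N(P',Q')\ge N(P',Q').
\]
As $N$ is positive definite, $P'=Q'=0$.
\end{proof}

In particular, $g$ is invariant under the group $\ZZ_2\times\ZZ_2$ of diagonal matrices in $\SO(3)$, acting simultaneously on $\sigma$ and $\tau$. This is the situation of the larger computation in~\cite[section~3.1]{BCHL}.

\subsection{The case \texorpdfstring{$K\supset\ZZ_2\times\ZZ_2$}{K contains Z2 x Z2}}

Write $P=\diag(p_1,p_2,p_3)$ and $Q=\diag(q_1,q_2,q_3)$. We regard $z_i=(p_i,q_i)$ as vectors in the Euclidean plane, and set
\[
c=c_1c_2c_3,\qquad H=\frac12\sum_ly_l|z_l|^2,\qquad T=c\sum_ly_lp_lq_l .
\]
On diagonal matrices, \eqref{volume} and \eqref{S} give
\[
F=z_1\cdot z_2+z_2\cdot z_3+z_3\cdot z_1-H+T+\sum_l\log\frac{\sqrt{y_l}}{p_lq_l}.
\]
The derivatives of $F$ in $p_i$ and $q_i$ vanish. With $\phi(x)=x+1/x$, this means
\begin{equation}\label{pq}
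y_i(p_i-cq_i)=\tr P-\phi(p_i),\qquad y_i(q_i-cp_i)=\tr Q-\phi(q_i).
\end{equation}
Put $L_i=y_i(p_i^2+q_i^2-2cp_iq_i)$. Since $dy_i/dc_i=2c_iy_i^2$, the equation $c_i\,\partial F/\partial c_i=0$ reads $c_i^2y_i(L_i-1)=T$, or equivalently
\[
c_i^2\,(L_i-1+T)=T .
\]
Multiplying the equations \eqref{pq} by $p_i$ and $q_i$, respectively, and adding them gives $L_i=z_i\cdot(z_j+z_k)-2$. It follows that $H-T=\frac12(L_1+L_2+L_3)=L_i-1+z_j\cdot z_k$, and so
\begin{equation}\label{angles}
c_i^2\,(H-z_j\cdot z_k)=T .
\end{equation}
The system \eqref{pq}, \eqref{angles} is invariant under all permutations of the indices and under the exchange of $P$ and $Q$.

\begin{Prop}\label{scalar}
The matrices $P$ and $Q$ are multiples of the identity. Moreover, $c_1^2=c_2^2=c_3^2$ and $c\ge0$.
\end{Prop}

\begin{proof}
We have $H>\frac12(|z_j|^2+|z_k|^2)\ge z_j\cdot z_k$. Thus $T\ge0$ by \eqref{angles}, and so $0\le c<1$.

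We claim that, for any two indices $i$ and $l$,
\begin{equation}\label{monotone}
y_i\ge y_l\quad\Longrightarrow\quad y_ip_i\ge y_lp_l\ \text{ and }\ y_iq_i\ge y_lq_l .
\end{equation}
Let $y_i\ge y_l$, and put $\alpha=y_ip_i-y_lp_l$ and $\beta=y_iq_i-y_lq_l$. By symmetry we may assume $\alpha\le\beta$. If $\alpha<0$, then $p_i<p_l$, and $p_i\ge1$ by Proposition~\ref{diagonal}. Since $\phi$ is strictly increasing on $[1,\infty)$, equation \eqref{pq} leads to the contradiction
\[
0<\phi(p_l)-\phi(p_i)=\alpha-c\beta\le(1-c)\,\alpha<0 .
\]
This proves \eqref{monotone}.

Number the indices so that $c_1^2\ge c_2^2\ge c_3^2$, that is, $y_1\ge y_2\ge y_3$, and put $\theta=y_3\,z_2\cdot z_3$. Then
\[
\theta\le\tfrac12\big(y_2|z_2|^2+y_3|z_3|^2\big)<H .
\]
Since $z_2$ has positive entries, \eqref{monotone} gives $y_1\,z_1\cdot z_2\ge\theta$. The equations \eqref{angles} for $i=1$ and $i=3$ now yield
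\[
c_1^2\big(H-(1-c_3^2)\,\theta\big)=T\le c_3^2\big(H-(1-c_1^2)\,\theta\big).
\]
This simplifies to $(c_1^2-c_3^2)(H-\theta)\le0$, so $c_1^2=c_2^2=c_3^2$. All the $y_i$ are then equal, and \eqref{monotone}, applied in both directions, shows that $p_1=p_2=p_3$ and $q_1=q_2=q_3$.
\end{proof}

\subsection{The case \texorpdfstring{$K\supset\SO(3)$}{K contains SO(3)}}\label{last}

By Proposition~\ref{scalar} we can write $P=pI$, $Q=qI$, $|c_i|=t\in[0,1)$ and $y_i=y=1/(1-t^2)$. Since $c\ge0$, either none or two of the $c_i$ are negative. Changing the signs of two of the $\tau_i$ is an inner automorphism, so we may assume $c_1=c_2=c_3=t$. The metric \eqref{normal} becomes
\begin{equation}\label{isotropic}
g=y\sum_i\Big(\frac{\sigma_i^2}{p^2}+\frac{\tau_i^2}{q^2}-\frac{2t}{pq}\,\sigma_i\tau_i\Big),
\end{equation}
which is invariant under the diagonal subgroup $\SO(3)\subset\Ad(G)$. The equations \eqref{pq} reduce to
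\begin{equation}\label{pqiso}
(2-y)p^2+t^3ypq=1=(2-y)q^2+t^3ypq ,
\end{equation}
so that $p=q$ or $y=2$. Equation \eqref{angles}, multiplied by $2/y$, reduces to
\begin{equation}\label{angleiso}
t^2\big((1+2t^2)(p^2+q^2)-6tpq\big)=0 .
\end{equation}

If $p=q$, then \eqref{angleiso} says $t^2(1-t)(1-2t)=0$. Hence $t=0$ or $t=\frac12$, and \eqref{isotropic} is a multiple of $g_{can}$ or of $g_{NK}$, respectively.

If $y=2$, then $t=1/\sqrt2$, and \eqref{angleiso} says $(p-\sqrt2\,q)(q-\sqrt2\,p)=0$. After exchanging the two factors of $G$ if necessary, we have $p=\sqrt2\,q$ and
\[
q^2g=\sum_i\big((\sigma_i-\tau_i)^2+\tau_i^2\big).
\]
This is the pull-back of $g_{can}$ under the diffeomorphism $(a,b)\mapsto(ab^{-1},b)$, because
\[
(ab^{-1})^{-1}\,d(ab^{-1})=\Ad_b\big(a^{-1}da-b^{-1}db\big)
\]
and $\Ad_b$ acts on the components by a rotation. Theorem~\ref{thall} is proved, and with it Theorems~\ref{thNR} and~\ref{thBCHL}.\qed

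\begin{remark}
The solutions can be compared with the computer output in~\cite{BCHL}. Fixing the scale by \eqref{pqiso}, we find that $(t,p^2,q^2)$ is one of
\[
(0,1,1),\qquad\big(\tfrac1{\sqrt2},2,1\big),\qquad\big(\tfrac1{\sqrt2},1,2\big),\qquad\big(\tfrac12,\tfrac65,\tfrac65\big).
\]
Here $S=3$. By \eqref{volume}, the scalar curvature $SV^{1/3}$ of the rescaled metric with $V=1$ equals $3$ in the first three cases and $5/\sqrt3$ in the last. These are the values listed in~\cite[section~3.1]{BCHL} for the three copies of the product metric and for the nearly K\"ahler metric.
\end{remark}

\end{document}
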